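\documentclass[oneside]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{items}{\begin{enumerate}[topsep=3pt,itemsep=2pt,parsep=0pt,label=(\roman*)]}{\end{enumerate}}

\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\MM}{\mathfrak M}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Iss}{I^{\mathit{ss}}}
\newcommand{\Ios}{I^{\circ,\mathit{ss}}}
\newcommand{\ol}{\overline}
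\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title{The Inertia Operator and the Rationality of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend and Ronagh diagonalized the connected semi-simple inertia operator on the Hall algebra of algebroids. We extend their theorem to all stacks whose central tori are stably rational, and to arbitrary stacks with affine diagonal once isogenous tori are identified. In characteristic zero, both results hold for the full inertia operator too. The unrestricted statement is false: the iterated inertia stacks of $B\SL_4$ are linearly independent over $\qq(q)$. For a split reductive group $G$ in characteristic zero, $[BG]$ is a sum of eigenvectors if and only if $G$ modulo its radical is a product of groups $\PGL_n$, $\SO_n$, $\Sp_{2n}$, $\SL_3$ and $G_2$.
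\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a noetherian ring $R$. By a \emph{stack} we mean an algebraic stack of finite type over $R$ with affine diagonal. The one exception is the base $\MM$, which may be any algebraic stack over $R$.

We write $K(\St/\MM)$ for the $\qq$-vector space spanned by the classes $[X\to\MM]$ of stacks over $\MM$, subject only to the scissor relations. For $\MM=\Spec R$ we write $K(\St)$. Multiplication by $q=[\aaa^1]$ makes these spaces $\qq[q]$-modules, and a suffix $(q)$ denotes extension of scalars to $\qq(q)$. If $\MM$ parametrizes the objects of an abelian category, the representable morphisms span Joyce's Hall algebra of stack functions \cite{Joyce}.

\subsubsection{The inertia operators}

The inertia stack $I_X$ parametrizes pairs $(x,g)$ with $g\in\Aut(x)$. It gives rise to three operators on $K(\St/\MM)$:
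\begin{items}
\item $I$, which replaces $X$ by $I_X$;
\item $\Iss$, which retains the pairs with $g$ semi-simple;
\item $\Ios$, which retains the pairs with $g$ semi-simple and in $\Aut(x)^\circ$.
\end{items}
The letter $J$ stands for any one of them. \emph{Whenever $J=I$, we assume that $\qq\subset R$.}

Behrend and Ronagh attribute to Bridgeland the conjecture that semi-simple inertia is diagonalizable. Their main theorem \cite[Theorem~1]{BR} proves this for $\Ios$ acting on \emph{algebroids}. These are stacks whose connected stabilizers are presented as unit groups of algebras. The eigenvalues are the polynomials
$$Q_\lambda=\prod_i(q^{\lambda_i}-1)\,,$$
for partitions $\lambda$. Our subject is what happens for other stacks.

\subsubsection{Two examples}

Let $R=\cc$. Let $T\subset\SL_2$ be the diagonal torus, $N$ its normalizer, and $T^*=T\smallsetminus\{\pm1\}$. Put $x=[T^*/N]$ and $y=[T^*/T]$. The stabilizers of $T^*/N$ form a non-split torus over its coarse space. This torus is the complement of a double section in the projectivization of a vector bundle of rank two. Hence
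$$\Iss[B\SL_2]=2[B\SL_2]+x\,,\qquad \Iss x=(q+1)x-y\,,\qquad \Iss y=(q-1)y\,.$$
So $[B\SL_2]$ is a sum of eigenvectors, although $2$ and $q+1$ are not of the form $Q_\lambda$. What made the calculation possible is that the non-split torus is rational.

For $\SL_4$, the corresponding torus is the norm one torus of a quartic extension, which is not stably rational. We will read off from its class a modular representation of the Klein four group, the second syzygy $\Omega^2\ff_2$. Iterating the inertia operator produces the tensor powers of this module. These contain infinitely many different indecomposable modules, and so the calculation never closes up.

\subsubsection{Results}

The \emph{central tori} of a stack $X$ are the maximal tori of the centres of the groups $\Aut(\xi)$. Here $\xi$ runs over the field-valued points of $X$ and of all its iterated inertia stacks. Each central torus is defined over the field of its point.

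\begin{introthm}[Stably rational central tori]\label{thmA}
The operator $J$ is diagonalizable on the subspace of $K(\St/\MM)(q)$ spanned by the stacks whose central tori are stably rational. Its eigenvalues there have the form
$$m\,q^u\,Q_\lambda/Q_\mu\,,\qquad m\geq1\,,\quad u\geq0\,,$$
with $u=0$ unless $J=I$. On the span of the stacks whose central tori are quasi-split, the denominator $Q_\mu$ can be omitted.
\end{introthm}

The central tori of an algebroid are quasi-split, and we recover the diagonalizability theorem of \cite{BR}, without using bundle relations (Remark~\ref{recover}). Theorem~\ref{thmA} also applies, in characteristic zero, to stacks of orthogonal and symplectic bundles and of self-dual quiver representations.

To treat all stacks, we impose the \emph{isogeny relations}
$$[T\times_SX\to\MM]=[T'\times_SX\to\MM]\,.$$
Here $X$ maps both to $\MM$ and to a finite type $R$-scheme $S$, and $T\to T'$ is an isogeny of tori over $S$. These relations are preserved by $J$, and are respected by point counts over finite fields. Let $\ol K(\St/\MM)$ be the quotient.

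\begin{introthm}[Arbitrary stacks, up to isogeny]\label{thmB}
The operator $J$ is diagonalizable on all of $\ol K(\St/\MM)(q)$. Its eigenvalues have the form
$$m\,q^u\,\Phi(q)\,,\qquad m\geq1\,,\quad u\geq0\,,$$
where $\Phi$ is a product of cyclotomic polynomials, and $u=0$ unless $J=I$. If $R$ is a field of characteristic zero and $J$ is $I$ or $\Iss$, then all these values occur on $\ol K(\St)(q)$.
\end{introthm}

Neither the hypothesis of Theorem~\ref{thmA} nor the relations of Theorem~\ref{thmB} can be dropped. For classifying stacks of reductive groups, the hypothesis of Theorem~\ref{thmA} is necessary as well as sufficient.

\begin{introthm}[Reductive groups]\label{thmC}
Let $R$ be a field of characteristic zero, and $G$ a split connected reductive group over $R$. For each of the three operators $J$, the following are equivalent:
\begin{items}
\item $[BG]$ is a sum of eigenvectors of $J$ in $K(\St)(q)$;
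\item the central tori of $BG$ are stably rational;
\item $J$ is diagonalizable on the span of all locally closed substacks of the conjugation quotients $G^n/G$, $n\geq0$;
\item $G/Z(G)^\circ$ is a direct product of groups from the list
\begin{equation}\label{list}
\PGL_n\,,\qquad\SO_n\ (n\geq3)\,,\qquad\Sp_{2n}\,,\qquad\SL_3\,,\qquad G_2\,.
\end{equation}
\end{items}
\end{introthm}

For most of the remaining groups, no extension of scalars can help.

\begin{introthm}[Failure of local finiteness]\label{thmD}
In the setting of Theorem~\ref{thmC}, suppose that $G/Z(G)^\circ$ is not a direct product of groups from \eqref{list} and groups $\SL_p$ with $p$ prime. Then the elements $J^n[BG]$, $n\geq0$, are linearly independent over $\qq(q)$.
\end{introthm}

This applies to $\SL_4$, to $\Spin_n$ for $n\geq7$, and to all simple groups of types $F_4$, $E_6$, $E_7$, $E_8$. It also applies inside Hall algebras. Let $\MM$ be a linear stack with direct sums and a non-zero object $E$ over $R$. The action of $\SL_4$ on $E^{\oplus4}$ defines a representable morphism $B\SL_4\to\MM$, and forgetting the map to $\MM$ commutes with $J$. So none of the three operators is locally finite on the Hall algebra of all stack functions. In particular, Bridgeland's conjecture is false if it is read as a statement about all stacks.

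\subsubsection{Discussion}

Besides \cite{BR}, the closest earlier work is its companion \cite{BR2}. There $I$ is diagonalized on Deligne--Mumford stacks, and $I$ and $\Iss$ are diagonalized on quasi-split Artin stacks in characteristic zero, with eigenvalues $mq^uQ_\lambda$. From these two papers we take the separation of inertia into a central and a non-central part, and the observation that a non-central automorphism enlarges the centre. We organize these by an interpolation formula instead of a filtration. This reduces diagonalizability to a question about commutative groups over a field.

Classes of quasi-split tori were computed by R\"okaeus \cite{Rokaeus} and Bergh \cite{Bergh}; see also \cite[Lemma~2.2]{BL}. The idea of comparing two permutation tori to annihilate an element of the Burnside ring is due to Ganz, as explained in \cite[Section~2]{BL}. We apply it to isogenous tori.

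The negative results use Ekedahl's refined Euler characteristic \cite{Ekedahl}. Scavia \cite{Scavia} applied it to a biquadratic torus $T$ to show that $[T][BT]\neq1$. The list \eqref{list} is known from the rationality problem for generic tori \cite{CK}, and from the classification of stably Cayley groups \cite{LPR,BKLR,BK}. Our reduction to a few small lattices follows the strategy of those papers. We cannot quote their conclusions, because we need obstructions stronger than the failure of stable rationality.

Some questions remain open. We do not give a necessary and sufficient condition for an arbitrary stack. For primes $p\geq5$, we show that $[B\SL_p]$ is not a sum of eigenvectors over $\qq(q)$, but we do not decide whether its iterates span a finite-dimensional space. We also do not extend the refinement in \cite{BR} which avoids inverting $q-1$.

\section{Central tori}

\subsection{Cells}

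For a scheme $S$ of finite type over $R$ or over a field, put $\Lambda(S)=K(\Var/S)(q)$. Let $\ol\Lambda(S)$ be the quotient ring in which isogenous tori over finite type $S$-schemes have equal classes. A morphism $X\to S$ makes $K(\St/X)(q)$ a $\Lambda(S)$-module, via
$$[V]\cdot[X'\to X]=[V\times_SX'\to X]\,.$$
Similarly, $\ol\Lambda(S)$ acts on $\ol K(\St/X)(q)$. The operator $J$ is linear for these actions, because $V\times_SX'\to X'$ preserves stabilizers.

\begin{defn}
A \textbf{cell} is a stack $X$ which is an fppf gerbe over an integral affine scheme $S$, and for which the centre of $I_X$ is a closed subgroup. Inertia acts trivially on its centre, so the centre descends to a commutative affine group scheme $Z\to S$.
\end{defn}

\begin{lem}
Every stack has a finite stratification by cells. The subsets of $I_X$ which define $\Iss$ and $\Ios$ are constructible.
\end{lem}
\begin{proof}
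By noetherian induction, we may replace $X$ by a non-empty open substack of its reduction. So we may assume that $X$ is a gerbe over an integral affine scheme $S$ \cite[Tag 06RC]{SP}. The generic fibre has a point over a finite field extension. After shrinking $S$, this point extends to an integral finite flat cover $S'\to S$. Let $G\to S'$ be its automorphism group. Shrinking again, we may assume that $G$ is closed in $\GL_n$ and that $\mathcal O(G)$ is free over $\mathcal O(S')$. Freeness implies that the centre of $G$ is a closed subscheme.

The semi-simple matrices are the conjugates of the diagonal ones, so they form a constructible set by Chevalley's theorem. The union of the identity components of the fibres of $G$ is constructible by \cite[9.7.12]{EGA}.
\end{proof}

For an affine group scheme $G$ of finite type over a field, let $G^J$ be the subset retained by $J$. For a cell $X\to S$, let $Z^J\subset Z$ be the constructible set of those central automorphisms which lie in $\Aut(x)^J$.

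\begin{lem}\label{centre}
\begin{items}
\item Let $s\in S$, and let $T$ be the maximal torus of $Z_s$. Then $Z^J_s$ is the support of a smooth closed subgroup $A\subset Z_s$ with $A^\circ\cong T\times\Ga^u$. Here $u=0$ unless $J=I$.
\item Let $G$ be an affine group scheme of finite type over an algebraically closed field, and let $G'$ be the centralizer of $g\in G^J$. Then $Z(G')\cap G'^J$ contains both $g$ and $Z(G)\cap G^J$.
\end{items}
\end{lem}
\begin{proof}
(i) For $J=I$ we are in characteristic zero, and $A=Z_s$. In general, the semi-simple points of $Z_s$ are those of its largest subgroup of multiplicative type, which is defined over the residue field \cite[IV, \S3, 1.1]{DG}. The reduction of this subgroup is a smooth group with identity component $T$. For $\Iss$ we take this group, and for $\Ios$ an open subgroup of it.

(ii) Only $J=\Ios$ needs an argument. The semi-simple element $g$ lies in a maximal torus of $G^\circ_{\mathrm{red}}$. This torus contains all central semi-simple elements of $G^\circ_{\mathrm{red}}$, and is contained in $G'^\circ$.
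\end{proof}

\subsection{Stable rationality}

A torus is \emph{quasi-split} if the Galois group permutes a basis of its cocharacter lattice $Y$. It is stably rational if and only if there is an exact sequence
\begin{equation}\label{strat}
0\longrightarrow P_1\longrightarrow P_2\longrightarrow Y\longrightarrow0
\end{equation}
with permutation lattices $P_1$, $P_2$. Tori of dimension at most two are rational. For these facts see \cite[\S\S4.7, 4.9]{Vos} and \cite{CTS}. Both quasi-splitness and stable rationality depend only on the image of the Galois group in $\GL(Y)$.

\begin{lem}\label{descend}
Suppose the central tori of $X$ are stably rational (resp.\ quasi-split). Let $X'\to S$ be a locally closed cell in an iterated inertia stack of $X$. Then the maximal torus of $Z_s$ is stably rational (resp.\ quasi-split) for all $s\in S$.
\end{lem}
\begin{proof}
A finite type stack over a field with affine stabilizers is stratified by quotients $V/\GL_n$ of algebraic spaces \cite[Proposition~3.5.9]{Kresch}. So the gerbe $X'_s$ is such a quotient. Geometrically $V$ is a single orbit, hence irreducible. Its generic point is therefore a point of $X'_s$ over a field whose absolute Galois group surjects onto that of $\kappa(s)$.
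\end{proof}

\subsubsection{Examples}

\begin{ex}[algebroids]\label{algebroids}
Let $G$ be the stabilizer of a point of an algebroid. Then $G$ acts on a finite-dimensional algebra $\mathcal A$, and $G^\circ=\mathcal A^\times$ equivariantly. The centralizer of $g\in G$ has the same structure, with algebra $\mathcal A^g$. Moreover, $Z(G)\cap G^\circ=(\mathcal A^G)^\times$. This group is connected, and its maximal torus is the unit group of the largest \'etale subalgebra of $\mathcal A^G$. So the central tori are quasi-split.
\end{ex}

\begin{ex}[algebras with involution]
Let $\qq\subset R$. Suppose every stabilizer of $X$ is the unitary group $G=U(\mathcal A)=\{a\mid aa^*=1\}$ of a finite-dimensional algebra with involution. The centralizer of $g$ is $U(\mathcal A^g)$, and $Z(G)=U(\mathcal A^G)$. The Cayley transform $a\mapsto(1-a)(1+a)^{-1}$ shows that $Z(G)^\circ\cong T\times\Ga^u$ is rational. So the central tori are stably rational. This covers the finite type substacks of the stacks of orthogonal or symplectic bundles on a projective variety, and of self-dual representations of a quiver.
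\end{ex}

\begin{prop}\label{levi}
Let $G$ be a split connected reductive group over a field of characteristic zero, with Weyl group $W$ and cocharacter lattice $Y$. Suppose there is an exact sequence \eqref{strat} of $W$-lattices. Then the central tori of $G^n/G$ are stably rational for all $n\geq0$.
\end{prop}
\begin{proof}
The inertia stack of $G^n/G$ is closed in $G^{n+1}/G$, so it suffices to consider a point of $G^n/G$. This is a tuple of elements in an inner form $G'$ of $G$. Let $H$ be the centralizer of the tuple, and $T_0$ the maximal torus of $Z(H)$. The centralizer $M$ of $T_0$ in $G'$ is connected reductive, and contains both $H$ and the tuple. Hence $Z(M)\subset Z(H)$, and so $T_0=Z(M)^\circ$.

Choose a maximal torus of $M$ over the ground field. Its cocharacter lattice is $Y$, with the Galois group acting through a subgroup of $W$ which normalizes the Weyl group $W_M$ of $M$. The cocharacter lattice of $T_0$ is $Y^{W_M}$. Since $H^1(W_M,P_1)=0$, the sequence \eqref{strat} remains exact on $W_M$-invariants. The orbit sums form a basis of $P_i^{W_M}$, which the normalizer of $W_M$ permutes.
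\end{proof}

\section{The spectrum of inertia}

\subsection{Classes of commutative groups}

Call an element of a commutative $\qq(q)$-algebra \textbf{split} if it is annihilated by a product of distinct factors $x-\alpha$, with $\alpha\in\qq(q)$. The roots of its minimal polynomial are its \emph{eigenvalues}. Finitely many split elements generate a finite product of copies of $\qq(q)$, so we may calculate with them one coordinate at a time.

\begin{lem}\label{spread}
If an element of $\Lambda(S)$ vanishes in $\Lambda(\kappa(s))$, then it vanishes over a dense open subset of the closure of $s$. If it vanishes at every point, it is zero. The same holds for $\ol\Lambda$.
\end{lem}
\begin{proof}
A relation over $\kappa(s)$ involves finitely many schemes, immersions, tori and isogenies, all of which spread out. The second claim follows by noetherian induction.
\end{proof}

\begin{prop}\label{tori}
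Let $T$ be a torus of dimension $d$ over a field $F$.
\begin{items}
\item If $T$ is quasi-split, $[T]\in\Lambda(F)$ is split, with eigenvalues of the form $Q_\lambda$.
\item If $T$ is stably rational, $[T]\in\Lambda(F)$ is split, with eigenvalues of the form $Q_\lambda/Q_\mu$.
\item In all cases $[T]\in\ol\Lambda(F)$ is split. Its eigenvalues have the form $\det(q-\gamma)$, for Galois automorphisms $\gamma$ of the cocharacter lattice.
\end{items}
All these eigenvalues have degree $d$ in $q$.
\end{prop}
\begin{proof}
Let $L/F$ be a finite Galois extension, with group $\Gamma$, which splits the tori under consideration. Finite $\Gamma$-sets define \'etale $F$-schemes, so the rational Burnside ring of $\Gamma$ maps to $\Lambda(F)$. Its primitive idempotents $e_H$ are indexed by conjugacy classes of subgroups. The virtual set $e_H$ has one fixed point under each conjugate of $H$, and none under any other subgroup.

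It suffices to compute each $[T]e_H$. Now $e_H$ is a rational multiple of the element induced from the corresponding idempotent for the group $H$, and induction is pushforward from $L^H$. By the projection formula, we may therefore assume that $H=\Gamma$. The element $e=e_\Gamma$ restricts to zero on every proper subgroup $H'$. So it annihilates every $F$-scheme which maps to some $\Spec L^{H'}$.

(i) Let $T_\Sigma$ be the torus with cocharacter lattice $\zz[\Sigma]$, and suppose first that $\Sigma$ is transitive. Then $T_\Sigma$ is the unit group of a field extension of degree $|\Sigma|$. Stratify this affine space by the subset of $\Sigma$ on which the geometric coordinates are non-zero. Only the empty set and $\Sigma$ are invariant, so $e$ annihilates all other strata. Thus $[T_\Sigma]e=(q^{|\Sigma|}-1)e$. Taking products, we get for every $\Sigma$
\begin{equation}\label{mark}
[T_\Sigma]\,e=Q_{\lambda(\Sigma)}\,e\,,
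\end{equation}
where $\lambda(\Sigma)$ lists the orbit lengths.

(ii) The sequence \eqref{strat} makes $T_{\Sigma_2}$ a $T_{\Sigma_1}$-torsor over $T$. By Hilbert's Theorem~90, $[T_{\Sigma_2}]=[T_{\Sigma_1}][T]$. Now apply \eqref{mark}.

(iii) Suppose $\Gamma$ is not cyclic. Write $Ne=[\Sigma_2]-[\Sigma_1]$ with $N>0$. The two sets have the same permutation character, so $T_{\Sigma_1}$ and $T_{\Sigma_2}$ are isogenous. They have different numbers of $\Gamma$-fixed points, so $\lambda(\Sigma_1)\neq\lambda(\Sigma_2)$. The polynomial $Q_\lambda$ determines $\lambda$, and hence \eqref{mark} forces $e=0$ in $\ol\Lambda(F)$.

Suppose $\Gamma=\langle\gamma\rangle$. Every rational representation of a cyclic group is a difference of permutation representations. So $T\times T_{\Sigma_1}$ is isogenous to $T_{\Sigma_2}$, for suitable $\Sigma_1$, $\Sigma_2$. Since $Q_{\lambda(\Sigma)}$ is the characteristic polynomial of $\gamma$ on $\zz[\Sigma]$, we obtain $[T]e=\det(q-\gamma)e$.
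\end{proof}

The other components of a commutative group may be non-trivial torsors. We will not need to know their classes.

\begin{lem}\label{components}
Let $A$ be a smooth commutative affine $F$-group, such that $a=[A^\circ]$ is a unit in $\Lambda(F)$, or in $\ol\Lambda(F)$. Let $E\subset A$ be open and closed. Then $[E]/a$ is split, with non-negative integer eigenvalues. If $E$ has an $F$-point, the eigenvalues are positive.
\end{lem}
\begin{proof}
Let $E_j\subset E^j$ consist of the tuples whose entries lie in distinct cosets of $A^\circ$. Then $E_j\times E$ is the disjoint union of $E_{j+1}$ and $j$ copies of $E_j\times A^\circ$. Therefore
$$[E_{j+1}]=[E]\,([E]-a)\cdots([E]-ja)\,,$$
and this vanishes for large $j$. If $g\in E(F)$, apply this to $E\smallsetminus gA^\circ$.
\end{proof}

\subsection{An interpolation formula}

Fix $J$ and a stack $X$. Stratify $X$ by cells, which we call the cells of \emph{level} $0$. Given a cell $X_k\to S_k$ of level $k$, with centre $Z_k$, put $z_k=[Z_k^J]\in\Lambda(S_k)$. Stratify by cells the non-central part of the subset of $I_{X_k}$ retained by $J$. These are the cells of level $k+1$ over $X_k$. By construction,
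\begin{equation}\label{step}
(J-z_k)[X_k]=\sum_{X_{k+1}\to X_k}[X_{k+1}]\qquad\text{in }K(\St/X_k)(q)\,.
\end{equation}
A cell of level $k$ determines a chain $X_k\to\dots\to X_0$, and hence morphisms $S_k\to\dots\to S_0$. By pullback, we regard $z_0,\dots,z_k$ as elements of $\Lambda(S_k)$.

\begin{lem}
This construction produces only finitely many cells.
\end{lem}
\begin{proof}
Otherwise K\"onig's lemma gives an infinite chain $(X_k)$. Choose an affine smooth cover $U_0$ of $X_0$, and then affine smooth covers $U_k$ of $U_{k-1}\times_{X_{k-1}}X_k$. The direct limit of the non-zero rings $\mathcal O(U_k)$ is non-zero, so the $X_k$ have compatible points over some field. The stabilizer of each of these points is the centralizer of a non-central element in the previous stabilizer. We get an infinite strictly decreasing chain of closed subschemes in a noetherian scheme.

To see that this is impossible also for non-reduced groups, embed the first stabilizer $G$ in $\GL_n$. The $k$-th stabilizer is the scheme-theoretic intersection of $G$ with the linear space of matrices commuting with the first $k$ elements. These linear spaces cannot decrease more than $n^2$ times.
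\end{proof}

For $f\in\qq(q)[x]$, define the divided differences $f_k(x_0,\dots,x_k)$ by $f_0=f$ and
\begin{equation}\label{newton}
f_k(x_0,\dots,x_{k-1},x)=f_k(x_0,\dots,x_k)+(x-x_k)\,f_{k+1}(x_0,\dots,x_k,x)\,.
\end{equation}
They are polynomials, and satisfy Lagrange's identity
\begin{equation}\label{lagrange}
f_k(x_0,\dots,x_k)=\sum_{i=0}^k\frac{f(x_i)}{\prod_{j\neq i}(x_i-x_j)}\,.
\end{equation}

\begin{prop}\label{interpolation}
For every stack $X$ and every $f\in\qq(q)[x]$, we have
$$f(J)[X]=\sum_{k\geq0}\ \sum_{X_k}f_k(z_0,\dots,z_k)\cdot[X_k]\qquad\text{in }K(\St/X)(q)\,.$$
\end{prop}
\begin{proof}
The operators $z_0,\dots,z_k$ and $J$ on $K(\St/X_k)(q)$ commute. By \eqref{step} and \eqref{newton},
$$f_k(z_0,\dots,z_{k-1},J)[X_k]=f_k(z_0,\dots,z_k)[X_k]+\sum_{X_{k+1}\to X_k}f_{k+1}(z_0,\dots,z_k,J)[X_{k+1}]\,.$$
Push these equations forward to $X$ and add them.
\end{proof}

\subsection{Diagonalization}

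\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
For Theorem~\ref{thmA}, let $X$ have stably rational central tori. This condition passes to the strata of $I_X$, so the subspace in the theorem is $J$-invariant. For Theorem~\ref{thmB}, let $X$ be arbitrary, and replace $K$, $\Lambda$ by $\ol K$, $\ol\Lambda$ throughout. We must find a product $f$ of distinct factors $x-\alpha$, with each $\alpha$ of the stated form, such that $f(J)[X]=0$.

Fix a cell $X_k\to S_k$ and a point $s\in S_k$, with residue field $F$. Pull back $Z_0,\dots,Z_k$ to $F$. Over the gerbe $X_{k,s}$, each of these centres is contained in the next, and the $i$-th tautological automorphism $g_i$ is a section of $Z_i$ outside $Z_{i-1}$. Morphisms between schemes descend along a gerbe. So Lemma~\ref{centre} gives smooth commutative $F$-groups
$$A_0\subset A_1\subset\dots\subset A_k\,,\qquad g_i\in A_i(F)\smallsetminus A_{i-1}(F)\,,$$
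such that $z_i=[A_i]$ in $\Lambda(F)$.

By Lemma~\ref{descend} and Proposition~\ref{tori}, the class $a_i=[A_i^\circ]$ is split, with non-zero eigenvalues of degree $\dim A_i$. In particular it is a unit. By Lemma~\ref{components}, $z_i$ is split, and its eigenvalues are positive integer multiples of those of $a_i$. So they have the stated form.

We claim that $z_j-z_i$ is a unit in $\Lambda(F)$ for $i<j$. If $\dim A_i<\dim A_j$, this holds because the eigenvalues of $z_i$ and $z_j$ have different degrees. Otherwise $A_j\smallsetminus A_i$ is open and closed in $A_j$, and contains the rational point $g_j$. Then $(z_j-z_i)/a_j$ is split with positive eigenvalues, by Lemma~\ref{components}.

By Lemma~\ref{spread} and noetherian induction, only finitely many eigenvalues occur, as the cell and the point $s$ vary. Let $f$ have these as simple roots. By the claim and \eqref{lagrange}, $f_k(z_0,\dots,z_k)$ vanishes at every point of $S_k$, and hence in $\Lambda(S_k)$. Proposition~\ref{interpolation} now gives $f(J)[X]=0$.

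It remains to realize the eigenvalues in Theorem~\ref{thmB}. Choose an integral matrix $\gamma$, of finite order $n$, with characteristic polynomial $\Phi$. Let $\Gamma=\langle\gamma\rangle$ act by cyclic permutations on the open set $\widetilde S\subset\aaa^n$ of points with distinct coordinates, and put $S=\widetilde S/\Gamma$. Then $\gamma$ defines a torus $T$ over $S$, and $e_\Gamma$ defines an element $e\in\ol\Lambda(S)$. At points of $S$ with disconnected fibre, $e$ vanishes. At all other points $[T]e=\Phi e$, by the proof of Proposition~\ref{tori}. Hence $[T]e=\Phi e$ in $\ol\Lambda(S)$. The element
$$v=e\cdot[B_S(T\times\Ga^u\times\zz/m)]$$
therefore satisfies $Iv=mq^u\Phi v$ and $\Iss v=m\Phi v$.

Over any finite field, $v$ has positive point count. Indeed, $e$ selects the points of $S$ whose Frobenius generates $\Gamma$, and such points come from primitive elements of the extension of degree $n$. A relation $h(q)v=0$ in $\ol K(\St)$ spreads out to a finitely generated subring of $R$. Isogenous tori over a finite field have equally many points. So counting points over the finite extensions of a finite residue field shows that $h$ has infinitely many zeros. Thus $v\neq0$ in $\ol K(\St)(q)$.
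\end{proof}

\begin{rmk}\label{recover}
The proof of $f(J)[X]=0$ uses only stacks representable over $X$, so it applies to representable stack functions. If $X$ is an algebroid and $J=\Ios$, the cells $X_k$ are algebroids, and \eqref{step} and the action of $\Lambda(S_k)$ respect the algebroid structures. So the proof can be read in the Hall algebra of \cite{BR}. By Example~\ref{algebroids}, the groups $A_i$ are then quasi-split tori, and the eigenvalues are among the $Q_\lambda$.
\end{rmk}

\section{Obstructions to diagonalizability}

\subsection{Lattices}

Let $\Gamma$ be a finite group and $Y$ a $\Gamma$-lattice. A \emph{coflasque resolution} of $Y$ \cite{CTS} is an exact sequence
$$0\longrightarrow C\longrightarrow P\longrightarrow Y\longrightarrow0\,,$$
in which $P$ is a permutation lattice, and $P^H\to Y^H$ is onto for every subgroup $H$. The last condition is equivalent to $H^1(H,C)=0$ for all $H$. It implies that every extension of a permutation lattice by $C$ splits. Taking the fibered product of two resolutions, we find
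\begin{equation}\label{schanuel}
C\oplus P'\cong C'\oplus P\,.
\end{equation}
The same argument works over $\zz_{(p)}$. When a prime $p$ is fixed, we write $\ff=\ff_p$ and $\ol C=C/pC$.

An $\ff\Gamma$-module is \emph{algebraic}, in the sense of Alperin, if its tensor powers have only finitely many indecomposable summands, up to isomorphism. Permutation modules are algebraic. The property is preserved by direct sums, direct summands, tensor products and restriction. For the modular representation theory used below, see \cite{Benson}.

Let $\Aff_p=\zz/p\rtimes\ff^\times$, and fix a generator $s$ of $\ff^\times$. For an $\ff\Aff_p$-module $M$, let $\sigma(M)\in\cc$ be the Brauer character of $s$ on the Tate cohomology group $\widehat H^0(\zz/p,M)$. The function $\sigma$ is additive on direct sums. It vanishes on modules induced from proper subgroups: such a module is either free over $\zz/p$, or has Tate cohomology induced from a proper subgroup of $\langle s\rangle$. In particular, $\sigma$ takes integer values on permutation modules. It is multiplicative on modules whose restriction to $\zz/p$ is a permutation module, because for these the cup product on $\widehat H^0$ is bijective.

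\begin{defn}
The lattice $Y$ has an \textbf{obstruction of the first kind} if $\ol C$ is not algebraic, for some prime $p$. It has an \textbf{obstruction of the second kind} if $\sigma(\ol C)\notin\qq$, for some prime $p\geq5$ and some embedding $\Aff_p\subset\Gamma$.
\end{defn}

By \eqref{schanuel}, neither condition depends on the resolution, and the conditions at $p$ depend only on $Y\otimes\zz_{(p)}$. An obstruction for a subgroup of $\Gamma$ is one for $\Gamma$. Adding to $Y$ a lattice which admits a sequence \eqref{strat} changes nothing.

\begin{lem}\label{quotient}
Let $Y_0\subset Y$ be a saturated permutation sublattice. Then $Y$ and $Y/Y_0$ have the same obstructions. One of them admits a sequence \eqref{strat} if and only if the other does.
\end{lem}
\begin{proof}
Since $H^1(H,Y_0)=0$, the composition $P\to Y\to Y/Y_0$ is onto on $H$-invariants. Its kernel is an extension of $Y_0$ by $C$, and so equals $C\oplus Y_0$. This proves the first claim. By \eqref{schanuel}, a sequence \eqref{strat} exists exactly when $C$ becomes a permutation lattice after adding one. This proves the second.
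\end{proof}

\subsection{The refined Euler characteristic}

In this subsection $R=\cc$, and the prime $p$ is fixed. Let $a(\Gamma)$ be the rational Green ring of $\ff\Gamma$. It has the indecomposable modules as a basis, with direct sum and tensor product as operations. We work in $a(\Gamma)((q^{-1/2}))$, and write $O(q^d)$ for a series of degree at most $d$.

Over a field $F$ of characteristic zero, there is a ring homomorphism on $K(\Var/F)$ which sends a smooth projective variety $V$ to $\sum_i[H^i(V_{\ol F},\ff)]\,t^i$. Its coefficients lie in the Green ring of the absolute Galois group. This is due to Ekedahl \cite{Ekedahl} and rests on Bittner's presentation \cite{Bittner}; see \cite[Section~4]{Scavia} for this formulation.

Twist by a Galois extension, with group $\Gamma$, of fields containing $\cc$. We obtain a ring homomorphism $\mu$ on the Grothendieck ring of quasi-projective complex $\Gamma$-varieties, such that
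$$\mu(V)=\sum_i[H^i(V,\ff)]\,q^{i/2}\qquad\text{for $V$ smooth and projective.}$$
By equivariant resolution of singularities, such $V$ generate the Grothendieck group. So $\mu$ takes values in $a(\Gamma)[q^{1/2}]$, and commutes with induction from subgroups. By induction on the dimension, if $\dim V\leq d$, then
\begin{equation}\label{leading}
\mu(V)=[\ff[\Sigma]]\,q^d+O(q^{d-1/2})\,,
\end{equation}
where $\Sigma$ is the set of $d$-dimensional irreducible components of $V$.

\begin{lem}\label{mutorus}
Let $T$ be the complex torus of rank $r\geq1$ with cocharacter lattice $Y$. There is a coflasque resolution of $Y$ such that
$$\mu(T)=q^r+c\,q^{r-1}+O(q^{r-3/2})\,,\qquad c=[\ol C]-[\ol P]\,.$$
\end{lem}
\begin{proof}
Choose a smooth projective $\Gamma$-invariant fan \cite{CHS}, and let $V$ be its toric variety. Let $P$ be the permutation lattice on the rays, mapping to $Y$ via their primitive generators. Each $y\in Y$ is uniquely a positive integral combination of the generators of the smallest cone containing it. This lift of $y$ to $P$ is fixed by the stabilizer of $y$. So we have a coflasque resolution.

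Its kernel is $C=H_2(V,\zz)\cong H^{2r-2}(V,\zz)$, and the cohomology of $V$ is torsion-free and even. The components of $V\smallsetminus T$ correspond to the rays. Now apply \eqref{leading} to $V\smallsetminus T$.
\end{proof}

\subsubsection{Extension to stacks}

Let $X=V/\GL_n$ be a stack over $B\Gamma$, and let $\widetilde V\to V$ be the induced $\Gamma$-torsor. Put
$$\mu(X\to B\Gamma)=\mu(\widetilde V)/[\GL_n]\,,$$
where $[\GL_n]$ is read as a polynomial in $q$. Two presentations give the same value, because $V\times_XV'$ is a piecewise trivial bundle over both $V$ and $V'$. Using Kresch's stratification \cite[Proposition~3.5.9]{Kresch}, we extend $\mu$ additively to all stacks over $B\Gamma$.

Now fix a torus $T$ of rank $r\geq1$, and put $\GG=\Aut(T[3])\cong\GL_r(\zz/3)$. For a stack $X$, let $X_T$ be the locus where the identity component of the stabilizer is a torus of rank $r$. A connected affine group in characteristic zero is either a torus or geometrically contains $\Ga$, and both alternatives spread out from a generic point. So $X_T$ is constructible, and is stratified by substacks over which connected inertia is a torus. The $3$-torsion of this torus is a form of $T[3]$, and defines a morphism from each stratum to $B\GG$. Adding up the values of $\mu$ on the strata, we obtain a $\qq(q)$-linear map
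$$\nu:K(\St)(q)\longrightarrow a(\GG)((q^{-1/2}))\,.$$

\begin{lem}\label{nu}
Let $G$ be connected reductive, with maximal torus $T$ and Weyl group $W$. Put $\tau=\mu(T)\in a(W)[q^{1/2}]$. Then $W$ embeds in $\GG$, and there is a series $\beta=q^{-r}+O(q^{-r-1/2})$ over $a(W)$ such that, for all $n\geq1$,
$$\nu(J^n[BG])=\Ind_W^\GG(\beta\,\tau^n)+O(q^{(r-1)n-r})\,.$$
\end{lem}
\begin{proof}
The homomorphism $W\to\GG$ is injective by Minkowski's lemma.

The element $J^n[BG]$ is the class of a constructible set of commuting tuples in $G^n/G$. For each of the three operators, this set contains all tuples in $T^n$. If the connected centralizer of a tuple is a torus of rank $r$, then this torus is maximal. It is its own centralizer, so it contains the tuple. Let $U_n\subset T^n$ be the complement of the subgroups $(\ker\alpha)^n$, for the roots $\alpha$. This is the set of tuples with connected centralizer $T$.

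Let $N$ be the normalizer of $T$. The map $G\times^NU_n\to G^n$ is injective. As we are in characteristic zero, $U_n/N$ is piecewise isomorphic to the locus which defines $\nu(J^n[BG])$. Its morphism to $B\GG$ factors through $BN\to BW$.

Embed $N$ in some $\GL_m$, and put $\beta=\mu(\GL_m/T)/[\GL_m]$. By \eqref{leading}, $\beta$ has the stated leading term. In the resulting presentation of $U_n/N$, the $W$-torsor is $\GL_m/T\times U_n$. Hence
$$\nu(J^n[BG])=\Ind_W^\GG\big(\beta\,\mu(U_n)\big)\,.$$
Finally, $T^n\smallsetminus U_n$ has dimension at most $(r-1)n$.
\end{proof}

\subsection{Relations among iterated inertia stacks}

\begin{thm}\label{obstruction}
Let $G$ be a split connected reductive group over a field of characteristic zero, with cocharacter lattice $Y$ and Weyl group $W$. Suppose that $f(J)[BG]=0$ in $K(\St)(q)$, for a non-zero $f\in\qq(q)[x]$.
\begin{items}
\item The $W$-lattice $Y$ has no obstruction of the first kind.
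\item If $f$ is a product of linear factors, $Y$ has no obstruction of the second kind.
\end{items}
\end{thm}
\begin{proof}
The relation is defined over a finitely generated subfield, so we may assume that $R=\cc$. We may also assume that $G$ has rank $r\geq1$. Fix a prime $p$, and take $C$, $P$ and $c$ from Lemma~\ref{mutorus}. Expanding at $q=\infty$, write
$$f(q^r+q^{r-1}y)=q^d\big(\ol f(y)+O(q^{-1})\big)\,,\qquad0\neq\ol f\in\qq[y]\,.$$
The assignment $f\mapsto\ol f$ is multiplicative. So under the hypothesis of (ii), all roots of $\ol f$ are rational.

Fix $j\geq0$, and put $h(x)=(q^{1-r}x-q)^jf(x)$. Apply $\nu$ to the equation $J^nh(J)[BG]=0$. By Lemma~\ref{nu},
$$\Ind_W^\GG\big(\beta\,\tau^n\,h(\tau)\big)=O(q^{(r-1)n+b})\,,$$
with $b$ independent of $n$. On the other hand, Lemma~\ref{mutorus} gives
$$\beta\,\tau^n\,h(\tau)=q^{r(n-1)+d}\big(c^j\,\ol f(c)+O(q^{-1/2})\big)\,.$$
Taking $n$ large, we conclude that
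\begin{equation}\label{recurrence}
\Ind_W^\GG\big(c^j\,\ol f(c)\big)=0\qquad\text{for all }j\geq0\,.
\end{equation}
Induction need not be injective on Green rings, so we must rule out cancellation.

(i) Let $\mathcal S_j$ be the finite set of indecomposable summands of the modules $\Ind_H^\GG\Res_H\ol C^{\otimes i}$, for $H\subset W$ and $0\leq i\leq j$. By the Mackey and projection formulas, the span of $\mathcal S_j$ is stable under multiplication by permutation modules. It contains $\Ind_W^\GG(\ol C^{\otimes i}\otimes\ol P^{\otimes l})$ for all $i\leq j$ and all $l$.

Let $j>\deg\ol f$. Expanding \eqref{recurrence}, with exponent $j-\deg\ol f$, shows that $\Ind_W^\GG\ol C^{\otimes j}$ lies in the span of $\mathcal S_{j-1}$. For $H\subset W$, the module $\Ind_H^\GG\Res_H\ol C^{\otimes j}$ is a direct summand of $\ff[\GG/H]\otimes\Ind_W^\GG\ol C^{\otimes j}$. By the Krull--Schmidt theorem, $\mathcal S_j=\mathcal S_{j-1}$. So the union of all $\mathcal S_j$ is finite. As $\ol C^{\otimes j}$ is a summand of $\Res_W\Ind_W^\GG\ol C^{\otimes j}$, the module $\ol C$ is algebraic.

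(ii) Let $\Aff_p\subset W$. The indecomposable $\zz_p[\zz/p]$-lattices are the trivial one, the regular one, and $\zz_p[\zeta_p]$. The last has non-zero $H^1$. So $\ol C$ is a permutation module for every subgroup of order $p$ in $W$.

Restrict \eqref{recurrence} to $\Aff_p$ and apply $\sigma$. In Mackey's formula, only the double cosets with $\Aff_p\subset gWg^{-1}$ contribute. Let $c_1,\dots,c_l$ be the restrictions to $\Aff_p$ of the corresponding conjugates of $c$, with $c_1$ belonging to $g=1$. By multiplicativity of $\sigma$,
$$\sum_{i=1}^l\sigma(c_i)^j\,\ol f\big(\sigma(c_i)\big)=0\qquad\text{for all }j\geq0\,.$$
Collect equal values $\sigma(c_i)$, each of which has positive multiplicity. The Vandermonde determinant shows that all of them are roots of $\ol f$. Hence $\sigma(\ol C)=\sigma(c_1)+\sigma(\ol P)$ is rational.
\end{proof}

\begin{rmk}
In \cite{BR}, bundle relations are imposed for fibre bundles $X'\to X$ with special structure group which preserve connected inertia. For such a bundle, $X'_T$ is the preimage of $X_T$, and the bundle becomes piecewise trivial on each presentation $V$. So $\nu$ respects these relations. Theorem~\ref{obstruction} for $\Ios$ therefore remains true if they are imposed.
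\end{rmk}

\section{Reductive groups}

\subsection{Four lattices}

For a finite $\Gamma$-set $\Sigma$, let $\deg:\zz[\Sigma]\to\zz$ be the sum of coordinates, and $\zz[\Sigma]_0$ its kernel. Let $D_m\subset\zz^m$ be the sublattice of vectors of even degree.

For a non-cyclic elementary abelian $p$-group, the syzygies $\Omega^j\ff$ are indecomposable and pairwise non-isomorphic. Up to free summands, $\Omega^i\ff\otimes\Omega^j\ff$ is $\Omega^{i+j}\ff$. So $\Omega^j\ff$ is not algebraic for $j\neq0$.

\begin{lem}\label{klein}
Let $V=(\zz/2)^2$ act diagonally on $\zz^m$ by non-trivial characters, all three of which occur. Then $D_m$ has an obstruction of the first kind. So does $\zz[V]_0$.
\end{lem}
\begin{proof}
We may assume that the first three coordinates carry distinct characters $\chi_1,\chi_2,\chi_3$. For $j>3$, let $i(j)\leq3$ be the coordinate with the same character as $j$. Then $D_m=D_3\oplus\bigoplus_{j>3}\zz(e_j+e_{i(j)})$. The rank one summands admit sequences \eqref{strat}, and can be discarded. The map $\frac12(\chi_1,\chi_2,\chi_3)$ identifies $\zz[V]_0$ with $D_3$.

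For $H\subset V$, we have $\widehat H^0(H,\zz[V]_0)=\widehat H^{-1}(H,\zz)=0$, so all invariants are norms. Hence a surjection $\zz[V]^2\to\zz[V]_0$ is a coflasque resolution. For $p=2$, it has $\ol C=\Omega^2\ff$.
\end{proof}

The next calculation is the familiar reason why the generic torus of $\SL_p$ is not stably rational for $p\geq5$.

\begin{lem}\label{affine}
Let $p\geq5$, and let $\Aff_p$ act on $\Sigma=\zz/p$ in the natural way. Then $Y=\zz[\Sigma]_0$ has an obstruction of the second kind.
\end{lem}
\begin{proof}
Take Tate cohomology with respect to $\zz/p$. We have $\widehat H^{-1}(P)=0$ and $\widehat H^0(Y)=0$. So there is an $s$-equivariant exact sequence
$$0\longrightarrow\widehat H^{-1}(Y)\longrightarrow\widehat H^0(C)\longrightarrow\widehat H^0(P)\longrightarrow0\,.$$
Since $H^1(C)=H^1(P)=0$, the last two terms equal $\widehat H^0(\ol C)$ and $\widehat H^0(\ol P)$. The map $\sum a_x[x]\mapsto\sum a_xx$ identifies $\widehat H^{-1}(Y)$ with $\ff$, on which $s$ acts by multiplication. So $\sigma(\ol C)-\sigma(\ol P)$ is a primitive root of unity of order $p-1\geq4$.
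\end{proof}

\begin{lem}\label{odd}
Let $p$ be odd and $E=\langle g_1,g_2\rangle\cong(\zz/p)^2$. Put $\Sigma_1=E/\langle g_2\rangle$ and $\Sigma_2=E/\langle g_1\rangle$. Then $Y=\zz[\Sigma_1\sqcup\Sigma_2]_0$ has an obstruction of the first kind at $p$.
\end{lem}
\begin{proof}
Let $\pi_i:\zz[E]\to\zz[\Sigma_i]$ be the projection, and $N_i$ the sum of the elements of $\Sigma_i$. Map $P=\zz[E]\oplus\zz[\Sigma_1]\oplus\zz[\Sigma_2]\oplus\zz$ to $Y$ by
$$(w,a_1,a_2,n)\longmapsto(b_1,-b_2)\,,\qquad b_i=\pi_i(w)-(g_i-1)a_i+nN_i\,.$$
The first three summands already map onto $Y$. A subgroup $H\neq1$ is transitive on at least one $\Sigma_i$. So, modulo $(N_1,-N_2)$, an $H$-invariant element of $Y$ lies in $\zz[\Sigma_1]_0^H\oplus\zz[\Sigma_2]_0^H$. The $i$-th summand here is zero unless $H$ acts trivially on $\Sigma_i$. It follows that $P^H\to Y^H$ is onto, and we have a coflasque resolution.

The coordinate $n$ gives an exact sequence $0\to B\to C\to\zz\to0$, where
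$$B=\{(w,a_1,a_2)\mid\pi_i(w)=(g_i-1)a_i\text{ for }i=1,2\}$$
has rank $p^2+1$. Consider the complex $\zz[E]\to\zz[E]^2\to B$ with maps
\begin{align*}
v&\longmapsto\big((g_2-1)v,\,(1-g_1)v\big)\,,\\
(v_1,v_2)&\longmapsto\big((g_1-1)v_1+(g_2-1)v_2,\,\pi_1v_1,\,\pi_2v_2\big)\,.
\end{align*}
The second map is onto. Indeed, it reaches every $w$ of degree zero, and it reaches the generators $(0,N_1,0)$ and $(0,0,N_2)$ of the sublattice $w=0$. Modulo $p$, the kernel of the first map is the line of invariants, so its cokernel has dimension $p^2+1$. Thus
$$0\longrightarrow\ff\longrightarrow\ff[E]\longrightarrow\ff[E]^2\longrightarrow\ol B\longrightarrow0$$
is exact, and $\ol B$ is $\Omega^{-2}\ff$ up to free summands.

Consequently $\ol B\otimes\ol B=S^2\ol B\oplus\bigwedge^2\ol B$ has exactly one non-free indecomposable summand. The dimension of $S^2\ol B$ is prime to $p$. So $\bigwedge^2\ol B$ is free, and hence injective. The sequence
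$$\textstyle0\longrightarrow\bigwedge^2\ol B\longrightarrow\bigwedge^2\ol C\longrightarrow\ol B\longrightarrow0$$
therefore splits. So $\Omega^{-2}\ff$ is a summand of $\ol C\otimes\ol C$, and $\ol C$ is not algebraic.
\end{proof}

\begin{lem}\label{cube}
Let $E=(\zz/2)^3$ act by sign changes on $Y=\zz^3+\zz w$, where $w=\frac12(1,1,1)$. Then $Y$ has an obstruction of the first kind.
\end{lem}
\begin{proof}
Let $H_j$ be the stabilizer of $e_j$, and $\Sigma=\coprod_{j=1}^3E/H_j$. Map $P=\zz[E]\oplus\zz[\Sigma]$ onto $Y$ by sending the four base points to $w,e_1,e_2,e_3$. For $H\neq1$, the lattice $Y^H$ is spanned by those $e_j$ with $H\subset H_j$. So this is a coflasque resolution. We take $p=2$.

Let $\TT$ be the Verdier quotient of $D^b(\ff E)$ by the complexes $M$ for which $\dim H^i(E,M)$ is bounded. These are the complexes with finite support in $\operatorname{Proj}H^*(E,\ff)=\pp^2$. They form a thick tensor ideal, which contains $\ff[E/H]$ for $|H|\leq2$. We claim that
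\begin{equation}\label{shift}
\ol C\cong\ff[3]\qquad\text{in }\TT\,,
\end{equation}
where a number in brackets denotes a shift.

Let $z=-1\in E$. The three-dimensional module $\ol Y$ is generated by $w$, and $z$ acts trivially on it. So there is an exact sequence
$$0\longrightarrow\ff\longrightarrow\ff[E/\langle z\rangle]\longrightarrow\ol Y\longrightarrow0\,.$$
Its boundary map $\delta:\ol Y\to\ff[1]$ is invertible in $\TT$. The vector $e_j\in\ol Y$ is non-zero and invariant, and does not lift to an invariant vector. Hence $y_j=\delta(e_j)$ is a non-zero element of $H^1(E,\ff)=\Hom(E,\ff)$. It vanishes on $z$, and $z\notin H_j$, so $\ker y_j\neq H_j$. The cone of
$$y_j\otimes1:\ff[E/H_j]\longrightarrow\ff[E/H_j][1]$$
is a shift of $\ff[E/(H_j\cap\ker y_j)]$. So this map, too, is invertible in $\TT$.

The map $\ff[E/H_j]\to\ol Y$ is the augmentation $\epsilon$ followed by $e_j$. Its composition with $\delta$ is $y_j\circ\epsilon=\epsilon[1]\circ(y_j\otimes1)$. Therefore, in $\TT$, the module $\ol C$ is isomorphic to the fibre of $\epsilon[1]:\ff[\Sigma][1]\to\ff[1]$. This is the complex $\ff[\Sigma]\to\ff$, placed in degrees $-1$ and $0$.

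This complex is a subcomplex of the tensor product of the three complexes $\ff[E/H_j]\to\ff$. The terms of the quotient are permutation modules with stabilizers of order at most two, so the quotient vanishes in $\TT$. Each of the three factors is quasi-isomorphic to $\ff[1]$. This proves \eqref{shift}.

In particular, $\ol C^{\otimes n}$ has support $\pp^2$. Write $\ol C^{\otimes n}=M_n\oplus M'_n$, with $M_n$ indecomposable of support $\pp^2$. After a shift, $M_n$ and $M_n'$ are complementary summands of the unit of $\TT$. So $M_n\otimes M'_n=0$ in $\TT$. The support of a tensor product is the intersection of the supports, and hence $M'_n=0$ in $\TT$. Thus $M_n\cong\ff[3n]$ in $\TT$, and
$$\dim H^i(E,M_n)-\binom{i+3n+2}{2}$$
is bounded as $i\to\infty$. So the modules $M_n$ are pairwise non-isomorphic.
\end{proof}

\subsection{Lattices of reductive groups}

\subsubsection{Lattices defined by one congruence}

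A \emph{block} of size $n$ is the lattice $\zz^n$, together with one of the following groups: the permutations (type A, $n\geq2$), the signed permutations (type B, $n\geq2$), or the signed permutations with an even number of signs (type D, $n\geq3$).

\begin{lem}\label{blocks}
Consider one or more blocks $\zz^{n_i}$. Let $e\geq2$ divide the size of every block of type A, and assume that $e=2$ if a block of another type is present. For units $u_i\in\zz/e$, put
$$Y=\Big\{(v_i)\in\bigoplus\zz^{n_i}\ \Big|\ \sum u_i\deg v_i\equiv0\bmod e\Big\}\,.$$
Then $Y$ has an obstruction of the first kind for the product of the groups, except possibly in these cases:
\begin{items}
\item there is a single block, of type A, and its size equals $e$ and is prime;
\item $e=2$, and there is a single block, of type A or D and size $4$, or of type B and size $2$;
\item $e=2$, and there are two blocks, both of type A and size $2$.
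\end{items}
\end{lem}
\begin{proof}
Suppose an odd prime $p$ divides $e$. Then all blocks have type A. Outside case (i), the set $\Sigma$ of coordinates has at least $2p$ elements. Let the group $E$ of Lemma~\ref{odd} act on $\Sigma$, preserving the blocks, so that each orbit is isomorphic to $\Sigma_1$ or $\Sigma_2$, and both occur. Over $\zz_{(p)}$ we may rescale the blocks, so we may assume that all $u_i=1$. Then $Y=\zz[\Sigma]_0\oplus\zz$, the last summand being generated by $e/p$ times an orbit sum. An equivariant retraction $\Sigma\to\Sigma_1\sqcup\Sigma_2$ splits $\zz[\Sigma]_0$ into $\zz[\Sigma_1\sqcup\Sigma_2]_0$ and a permutation lattice. So Lemma~\ref{odd} applies.

Now let $e$ be a power of $2$. Group the coordinates of each block of type A into pairs. Define $Y\to\zz^m$ by taking the difference of each pair, and keeping the coordinates of the other blocks. The image is contained in $D_m$. Conversely, a vector in $D_m$ lifts to some $(v_i)$ with $\sum u_i\deg v_i$ even. If $e>2$, we add a multiple of $(1,1)$ to one pair to make this sum vanish modulo $e$. So the image is $D_m$.

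Attach a non-trivial character of $V=(\zz/2)^2$ to each of the $m$ coordinates. Let $V$ act accordingly, by swapping the pair or changing the sign. This action belongs to the given group, provided that the three characters have multiplicities of equal parity in each block of type D. The kernel of $Y\to D_m$ has trivial action. By Lemmas~\ref{quotient} and~\ref{klein}, we are done if all three characters can be made to occur.

A block of type D and size $n\neq4$ can carry all three, with multiplicities $(1,1,n-2)$ or $(2,2,n-4)$. One of size $4$ can carry any two, and any further block supplies the third. If there are no blocks of type D, it suffices that $m\geq3$. This leaves the listed cases, and a single block of type A with size and modulus equal to $4$. In that case the regular action of $V$ gives $Y=\zz[V]_0\oplus\zz$, and Lemma~\ref{klein} applies again.
\end{proof}

\subsubsection{Orthogonal roots}

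\begin{lem}\label{roots}
Let $Y$ be the cocharacter lattice of a split reductive group. Let $Y'\subset\zz^m$ be the image of $Y$ under $m$ pairwise orthogonal roots. Then $Y'\supset2\zz^m$. If $Y'=D_4$, or if $Y'=2\zz^3+\zz(1,1,1)$, then $Y$ has an obstruction of the first kind.
\end{lem}
\begin{proof}
The coroots map to the vectors $2e_j$. The $m$ reflections fix the kernel of $Y\to Y'$, and act on $Y'$ by the sign changes. Apply Lemma~\ref{quotient}, and then Lemma~\ref{klein} or Lemma~\ref{cube}.
\end{proof}

\subsection{The classification}

\begin{prop}\label{classify}
Let $G$ be split connected reductive, and suppose its cocharacter lattice $Y$ has no obstruction of the first kind. Then $G/Z(G)^\circ$ is a direct product of groups from \eqref{list} and groups $\SL_p$ with $p$ prime.
\end{prop}
\begin{proof}
The cocharacter lattice of $G/Z(G)^\circ$ is $Y/Y^W$. By Lemma~\ref{quotient}, we may assume that $G$ is semi-simple. We begin with irreducible root systems, in their standard coordinates.

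\emph{Type $A_{n-1}$.} Here $Y=\{v\in\zz^n\mid e\text{ divides }\deg v\}/\zz(1,\dots,1)$, for a divisor $e$ of $n$. If $e=1$, then $G=\PGL_n$. Otherwise Lemma~\ref{blocks} leaves only $\SL_p$ and $\SL_4/\mu_2=\SO_6$.

\emph{Spin groups.} For $\Spin_{2n+1}$ with $n\geq2$, and $\Spin_{2n}$ with $n\geq4$, we have $Y=D_n$. Lemma~\ref{blocks} leaves only $\Spin_5=\Sp_4$ and $\Spin_8$. For $\Spin_8$, the roots $e_1+e_2$, $e_1-e_2$, $e_3+e_4$ give $Y'=2\zz^3+\zz(1,1,1)$, and Lemma~\ref{roots} excludes this group. The same lattice and the same roots exclude $F_4$. In type $B_n$, only $\SO_{2n+1}$ and $\Sp_4$ remain.

\emph{Type $C_n$, $n\geq3$.} The adjoint group has $Y=\zz^n+\zz\,\frac12(1,\dots,1)$. The roots $2e_1,2e_2,2e_3$ give $Y'=2\zz^3+\zz(1,1,1)$. Only $\Sp_{2n}$ remains.

\emph{Type $D_n$, $n\geq4$.} If $G$ is neither $\Spin_{2n}$ nor $\SO_{2n}$, then $Y$ contains a vector with half-integral coordinates. For $n=4$, we may also assume that $G$ is adjoint, since the half-spin groups are then isomorphic to $\SO_8$. Use the roots $e_1\pm e_2$, $e_3\pm e_4$. Modulo $2$, the integral vectors of $Y$ give the span of $(1,1,0,0)$ and $(0,0,1,1)$. A half-integral vector gives exactly one odd entry in each of the two pairs. So $Y'=D_4$. Only $\SO_{2n}$ remains.

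\emph{Types $E_6$, $E_7$, $E_8$.} Consider the subdiagram of type $D_4$. Two further nodes are attached to two different ends of it. Their coroots project to the negatives of two different minuscule coweights of $D_4$. So $Y$ projects onto the full coweight lattice of $D_4$, and the previous paragraph excludes these groups.

This proves the proposition for irreducible root systems, as $G_2$ is in \eqref{list}.

Now let $G$ be semi-simple. For a set $S$ of irreducible components of the root system, let $W_S$ be their Weyl group, and $Y_S=Y/Y^{W_S}$ the projection of $Y$ to their span. No $Y_S$ has an obstruction of the first kind. So each $Y_i$ belongs to one of the groups $G_i$ just found. Let $\pi_i$ be the quotient of $Y_i$ by its coroot lattice. It is $\zz/n$ for $\PGL_n$, it is $\zz/2$ for $\SO_n$ with $n\geq5$, and otherwise it is trivial. In the non-trivial cases it is detected by the degree on the corresponding block. The group $G$ is determined by the image $\pi$ of $Y$ in $\prod\pi_i$.

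Call $S$ \emph{dependent} if $\pi\to\prod_{i\in S}\pi_i$ is not onto. Let $S$ be a minimal dependent set. Then $|S|\geq2$, and by minimality each $\pi_i$, $i\in S$, maps onto the cokernel. So the cokernel is cyclic, of order $e\geq2$. Hence $Y_S$ is the quotient of a lattice as in Lemma~\ref{blocks} by a sublattice with trivial action. We must be in case (iii) of that lemma. So $S$ consists of two factors $\PGL_2$, whose projections $\pi\to\zz/2$ coincide.

Three factors $\PGL_2$ cannot have the same projection, because their roots would give $Y'=2\zz^3+\zz(1,1,1)$. So the minimal dependent sets are disjoint pairs. After deleting one member of each pair, the remaining set is not dependent. Hence $\pi$ is defined by the equality of the two coordinates in each pair, and by no other condition. Thus $G$ is the product of the unpaired $G_i$, and one copy of $(\SL_2\times\SL_2)/\mu_2=\SO_4$ for each pair.
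\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
A linear relation among the $J^n[BG]$ is an equation $f(J)[BG]=0$ with $f\neq0$. Apply Theorem~\ref{obstruction}~(i) and Proposition~\ref{classify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume (i). Then $f(J)[BG]=0$ for a product $f$ of linear factors. By Theorem~\ref{obstruction}, $Y$ has no obstruction of either kind. Proposition~\ref{classify} decomposes $G/Z(G)^\circ$ into groups from \eqref{list} and groups $\SL_p$. Lemmas~\ref{quotient} and~\ref{affine} exclude $p\geq5$, and $\SL_2=\Sp_2$. This gives (iv).

Assume (iv). We claim that $Y$ admits a sequence \eqref{strat}. By Lemma~\ref{quotient}, it suffices to check this for the groups \eqref{list}. For $\PGL_n$ we have $Y=\zz^n/\zz$. For the special orthogonal and symplectic groups, $W$ acts on $Y=\zz^m$ by signed permutations. The permutation lattice on the vectors $\pm e_i$ then maps onto $Y$, and the kernel is the permutation lattice on the sums $[e_i]+[-e_i]$. Finally, $\SL_3$ and $G_2$ have rank two, and tori of dimension two are rational.

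By Proposition~\ref{levi}, the central tori of all $G^n/G$ are stably rational. The case $n=0$ is (ii). The span in (iii) is $J$-invariant, so Theorem~\ref{thmA} gives (iii). Lastly, (ii) implies (i) by Theorem~\ref{thmA}, and (iii) implies (i) by taking $n=0$.
\end{proof}

\end{document}
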